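\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sPi}{\mathsf{\Pi}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\id}{\mathrm{id}}

\title{A three-point proof of the convergence of random models}
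\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bailleul and Hoshino's convergence theorem for renormalized models driven by a noise with a spectral gap. The proof covers all preparation maps, the first Malliavin derivative of the model, and all integrability exponents $2\le p\le\infty$. It uses no modelled distributions, hence neither the reconstruction theorem nor the multilevel Schauder estimate. A three-point identity, Young's inequality and geometric series take their place.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

{\it \S1. Random models.} In the theory of regularity structures \cite{Hai14,BHZ}, a singular stochastic PDE is solved by a deterministic fixed point argument. Its input is a finite family of random distributions called a model. To construct it, one smooths the noise, builds a model from the smooth noise, renormalizes it, and removes the smoothing. Chandra \& Hairer \cite{CH} gave the first general proof that the limit exists, by estimating Feynman diagrams.

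\medskip

{\it \S2. Proofs based on a spectral gap.} Linares, Otto, Tempelmayr \& Tsatsoulis \cite{LOTT} replaced diagrams by an induction. Under a spectral gap assumption, each component of the model is controlled by its mean and by its derivative in a direction $h$. Measured in $L^2$, this direction is more regular than the noise, and the gain makes the derivative accessible to a deterministic argument. Their work uses multi-indices; see \cite{BOT} for an exposition.

For decorated trees, Hairer \& Steele \cite{HS} exploited the gain through pointed modelled distributions. Bailleul \& Hoshino \cite{BH} used regularity-integrability structures instead, and reached all the renormalizations defined by Bruned's preparation maps \cite{Bru}. These two proofs are surveyed in \cite{BHrev}. More recently, Bruned \& Minguella \cite{BMi} showed that the three proofs share one recentering map, and Bruned \& Moench \cite{BMo} ran a spectral gap induction in a paracontrolled setting.

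\medskip

{\it \S3. The result.} We reprove the main theorem of \cite{BH}. Here is an informal version of it; the precise one is Theorem \ref{thm:main}. The number $|\s|$ is the scaling dimension of spacetime.

\begin{thm}
Let the noise be stationary and have a spectral gap, and let every tree other than the noise have degree larger than $-|\s|/2$. Take any sequence of preparation maps for which the trees of non-positive degree, tested at scale one, have converging expectations. Then the renormalized models and their Malliavin derivatives converge in every $L^q(\bbP)$, $q<\infty$. For a given noise, the limit is determined by the limits of these expectations.
\end{thm}

{\it \S4. What is simpler, and what is borrowed.} Three parts of the earlier proofs for trees are no longer needed.
\begin{itemize}
\item[--] {\it The calculus of modelled distributions.} The proof in \cite{HS} needs a pointed reconstruction theorem and pointed Schauder estimates. The proof in \cite{BH} needs their Besov versions from the companion paper \cite{Hos}. We use a Taylor estimate at one point and a telescoping sum.
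\item[--] {\it The passage from $p=2$ to other exponents.} In \cite{BH} this takes a combinatorial comparison formula and an analysis of the values of $p$ at which the coproduct jumps. We treat a change of exponent as a change of base point. Both are handled by the same identity, \eqref{eq:threepoint} below.
\item[--] {\it The second induction for differences of models.} We run one induction, with values in a two-dimensional normed algebra. It gives bounds, convergence and uniqueness together.
\end{itemize}
Apart from classical analysis, we quote only the Hopf algebra facts that are needed to define a model.

The inductive scheme and the treatment of expectations come from \cite{LOTT}. So do the ideas of reading re-expansion coefficients off a polynomial identity (their three-point argument) and of averaging over a second base point. The derivative symbol and its algebra come from \cite{BN,HS,BH}, the $p$-dependent recentering and the ordering of trees from \cite{BH}, and the factorization \eqref{eq:factor} from \cite{Bru}. Our character $\gamma$ plays the role of the map $\mathrm{d}\Gamma$ of \cite{LOTT,BN,BMi}. The telescoping sum is in the spirit of \cite{OW,Hos}, and Lemma \ref{lem:planted} is the usual Schauder estimate at one point, compare \cite{Hai14,BCZ}. Majorants of Peetre type, algebras of pairs and the median argument for Lemma \ref{lem:poincare} are standard devices. What we add is the two-exponent pointwise form of the three-point argument, Lemma \ref{lem:threepoint}, and the short induction it allows.

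\medskip

{\it \S5. The argument in brief.} Write $\sPi^p_x\tau$ for the interpretation of a tree $\tau$, recentered at $x$ according to the exponent $p$. Let $S_j$ be a smoothing operator at scale $2^{-j}$, and put $b_j(y)=(S_j\sPi^2_y\tau)(y)$. The difference $(S_j\sPi^p_x\tau)(y)-b_j(y)$ involves only smaller trees. The three-point identity bounds it by an $L^p$ function of $x$ plus an $L^2$ function of $y$. After averaging over $y$, both terms are in $L^p$, by Young's inequality. So only $b_j$ has to be estimated, and $b_j=S_jb_{j+1}$ up to a known error. If $\tau$ has positive degree, we sum the errors from $j=\infty$. Otherwise we sum their expectations from $j=0$, and the spectral gap controls the fluctuations.

\medskip

\noindent\textbf{Organisation.} Section \ref{sec:setting} fixes the analytic notations. Section \ref{sec:result} defines the models and states the theorem. Section \ref{sec:mechanics} contains the induction. The auxiliary lemmas are proved in Section \ref{sec:lemmas}.

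\section{Functional setting}\label{sec:setting}

Fix a scaling $\s\in[1,\infty)^d$ and put $|\s|=\sum_i\s_i$. For $k\in\bbN^d$, $x\in\bbR^d$, $c\ge0$ and $j\in\bbN$, set
\[
|k|=\sum_i\s_ik_i,\qquad \|x\|=\sum_i|x_i|^{1/\s_i},\qquad w_c(x)=(1+\|x\|)^{-c},\qquad \langle x\rangle_j=1+2^j\|x\|,
\]
and $\|f\|_{L^p(w_c)}=\|fw_c\|_{L^p}$. We often use the inequalities
\begin{equation}\label{eq:peetre}
\langle x+y\rangle_j\le\langle x\rangle_j\langle y\rangle_j,\qquad w_c(x)\le\langle x-y\rangle_j^c\,w_c(y),\qquad |x^k|\le2^{-j|k|}\langle x\rangle_j^{|k|}.
\end{equation}
Let $C^\infty_\star$ be the space of smooth functions whose derivatives all have polynomial growth. Write
\[
T^\rho_xf=\sum_{|l|<\rho}\frac{(\cdot-x)^l}{l!}\,\partial^lf(x).
\]

Fix $\ell>\max_i\s_i$ and a real polynomial $\psi$ whose monomials $\eta^k$ have $|k|\le\ell$, with $\psi(\eta)\gtrsim\|\eta\|^\ell$. Fix a real polynomial $B$ whose monomials have $|k|\le\ell_1<\ell$, a cutoff $\chi\in C_c^\infty$ equal to $1$ near $0$, and $0<\beta_0<\ell-\ell_1$. The semigroup $\cQ_t$ and the integration operator $\cK$ of \cite{BH} are the Fourier multipliers
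\[
e^{-t\psi(\eta)}\qquad\text{and}\qquad(1-\chi(\eta))\,B(i\eta)\int_0^1e^{-t\psi(\eta)}\,dt.
\]
The operator $\cK$ preserves $C^\infty_\star$ and annihilates polynomials.

Fix $s_0\ge-|\s|/2$ and $r_0<-|\s|/2-s_0$, with $r_0$ outside the rational span of $\beta_0,\s_1,\dots,\s_d$. Define $\theta>0$ by
\[
2\theta=-r_0-|\s|/2-s_0.
\]
For $\alpha<0$, let $\cC^\alpha(w_c)$ be the completion of $C\cap L^\infty(w_c)$ under the norm $\sup_{0<t\le1}t^{-\alpha/\ell}\|\cQ_tf\|_{L^\infty(w_c)}$. The noise lives in $\Omega=\cC^{r_0}(w_{c_1})$, for some $c_1>0$. The directions live in the Hilbert space $H\subset\Omega$ with norm $\|(1+\|\eta\|)^{-s_0}\hat h(\eta)\|_{L^2_\eta}$. By Plancherel's theorem, $H$ is the space $H^{-s_0,Q}(w_0)$ of \cite{BH}, with an equivalent norm.

Choose a smooth even real function $\hat\phi$, equal to $1$ for $\|\eta\|\le1$ and to $0$ for $\|\eta\|\ge2$. Let $S_j$ be the multiplier $\hat\phi(2^{-j\s}\eta)$, where $2^{-j\s}\eta=(2^{-j\s_i}\eta_i)_i$, and let $\phi_j$ be its kernel. Put $\Lambda_0=S_0$ and $\Lambda_j=S_j-S_{j-1}$. Then $S_j$ fixes polynomials, and
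\[
S_jS_i=S_j,\qquad\Lambda_jS_i=\Lambda_j\qquad(i>j).
\]
We call a sequence $(A_j)$ of convolution operators {\it averaging} if, for every $M$, its kernels are bounded by $C_M2^{j|\s|}\langle\cdot\rangle_j^{-M}$.

\begin{lem}\label{lem:kernels}
{\rm(a)} The sequences $S_j$, $2^{-j|k|}\partial^kS_{j+1}$ and $2^{j(\beta_0-|k|)}\partial^k\cK\Lambda_j$ are averaging.

{\rm(b)} If $2^{-j-1}<t^{1/\ell}\le2^{-j}$, then $\cQ_t=\sum_{i\ge j}A_{t,i}S_{i+1}$, where for every $M$ the kernel of $A_{t,i}$ is bounded by $C_M2^{-M(i-j)}2^{i|\s|}\langle\cdot\rangle_i^{-M}$.
\end{lem}

\section{The convergence theorem}\label{sec:result}

\subsection{Trees and sectors}
Symbols are built from $X_1,\dots,X_d$, the noise $\circ$ and its derivative $\odot$. The operations are a commutative product and linear maps $\cI_k$, $k\in\bbN^d$, with $\cI_kX^l=0$. A {\it tree} has the form
\[
\tau=X^k\zeta\prod_i\cI_{k_i}\tau_i,\qquad\zeta\in\{\mathbf1,\circ,\odot\},
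\]
where the {\it branches} $\tau_i$ are trees. Let $D$ be the derivation with $DX_i=0$, $D\circ=\odot$ and $D\cI_k=\cI_kD$.

Fix a finite set $\bB$ of trees without $\odot$ that contains $\mathbf1$, $\circ$ and the branches of its elements. (The last condition is implicit in \cite{BH}, where the recursive definition of models requires it.) Let $\dot\bB$ consist of the trees obtained from those of $\bB$ by changing one $\circ$ into $\odot$. Put
\[
\bT=\bB\cup\dot\bB,\qquad V=\operatorname{span}\bB,\qquad W=\operatorname{span}\bT.
\]
The set $\bP$ of {\it planted symbols} consists of the $\cI_k\sigma$, with $\sigma\in\bT$ not a monomial, and of symbols $\odot_k$, with $\odot_0=\odot$. For $\mu\in\bP$, write $\mu_l$ for the symbol obtained by changing $k$ into $k+l$.

The degree $r_{\eps,\infty}$ is additive under products and gives $X^k$, $\circ$, $\odot_k$, $\cI_k\sigma$ the values
\[
|k|,\qquad r_0-\eps,\qquad r_0-\eps-|k|,\qquad r_{\eps,\infty}(\sigma)+\beta_0-|k|.
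\]
Let $p\in[2,\infty]$. Put $i_p(\tau)=p$ if $\tau$ contains one $\odot$, and $i_p(\tau)=\infty$ if it contains none. Set
\[
r_{\eps,p}(\tau)=r_{\eps,\infty}(\tau)+|\s|/i_p(\tau).
\]

Let $\bP^+$ be the finite set of planted symbols with $r_{0,2}>0$, and $W^+$ the free commutative algebra generated by the $X_i$ and $\bP^+$. The multiplicative map $\Delta$ is defined by $\Delta X_i=X_i\otimes\mathbf1+\mathbf1\otimes X_i$, $\Delta\circ=\circ\otimes\mathbf1$ and
\begin{equation}\label{eq:coproduct}
\Delta\cI_k\sigma=(\cI_k\otimes\id)\Delta\sigma+\sum_l\frac{X^l}{l!}\otimes\cI_{k+l}\sigma,\qquad
\Delta\odot_k=\odot_k\otimes\mathbf1+\sum_l\frac{X^l}{l!}\otimes\odot_{k+l}.
\end{equation}
The sums keep only the terms whose right factor is in $\bP^+$. We assume that $\bB$ is a {\it differentiable sector}, which for us means $\Delta W\subset W\otimes W^+$.

We use the following standard facts \cite[Section 8]{Hai14}, \cite{BHZ}. The same formulas make $W^+$ a Hopf algebra, so its characters form a group for the convolution product $\star$. The multiplicative maps $\Gamma_g=(\id\otimes g)\Delta$ satisfy $\Gamma_f\Gamma_g=\Gamma_{f\star g}$. The coproduct and the antipode preserve the total degree and the total number of $\odot$.

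Write $\sigma\prec\tau$ for the strict lexicographic order given by the number of $\circ$, then the number of letters $\cI$ and $\odot$, then the total degree in $X$. The trees in $D\tau$ are $\prec\tau$. For $\tau\in\bT$, formula \eqref{eq:coproduct} gives, with numerical coefficients omitted,
\begin{equation}\label{eq:triangular}
\Delta\tau=\tau\otimes\mathbf1+\sum\tau'\otimes\tau''.
\end{equation}
Here $\tau'\prec\tau$, and $\tau''$ is a product of symbols $X_i$, $\odot_k$ and $\cI_k\sigma$ with $\sigma\prec\tau$.

Call $\eps\ge-\theta$ {\it stable} if $r_{\eps,2}$ and $r_{0,2}$ are positive on the same elements of $\bT\cup\bP$. The choice of $r_0$ ensures that $r_{0,2}$ vanishes on no symbol containing a noise, so all small $\eps$ of either sign are stable. Fix any $\eps_0>0$ such that $[0,\eps_0)$ is stable; the $\eps_0$ of \cite{BH} has this property. Let $\mathsf J_p$ be the finite set of $\eps$ such that $r_{\eps,p}(\mu)=0$ for some $\mu\in\bP^+$ containing $\odot$.

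\subsection{Models and their renormalization}
Let $\eps$ be stable. The characters that vanish on the planted symbols with $r_{\eps,p}\le0$ form a subgroup, because the coproduct preserves degrees. This subgroup is the group $\mathsf G^+_{\eps,p}$ of \cite{BH}. Consider a pair $\sM=(\sPi,\sg)$, where $\sg:\bbR^d\to\mathsf G^+_{\eps,p}$ and $\sPi:W\to\cC^\alpha(w_c)$ is linear. Here $\alpha=\min_\bB r_{0,\infty}$. This equals $r_0$, the value written in \cite{BH}, whenever the noise has the lowest degree. Put
\[
\sPi_x=\sPi\,\Gamma_{\sg_x^{-1}},\qquad\sg_{yx}=\sg_y\star\sg_x^{-1}.
\]
The pair is a {\it model} if the quantity
\begin{equation}\label{eq:norm}
\begin{aligned}
\|\sM\|={}&\max_\tau\sup_{0<t\le1}t^{-r_{\eps,p}(\tau)/\ell}\big\|(\cQ_t\sPi_x\tau)(x)\big\|_{L_x^{i_p(\tau)}(w_c)}
+\max_\mu\sup_{y\ne0}\frac{w_c(y)\,\|\sg_{(x+y)x}(\mu)\|_{L_x^{i_p(\mu)}(w_c)}}{\|y\|^{r_{\eps,p}(\mu)}}\\
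&+\max_\mu\|\sg_x(\mu)\|_{L_x^{i_p(\mu)}(w_c)}+\max_\tau\|\sPi\tau\|_{\cC^\alpha(w_c)}
\end{aligned}
\end{equation}
is finite. In it, $\tau$ runs over $\bT$, and $\mu$ over the $X_i$ and the planted symbols with $r_{\eps,p}>0$. The distance $\|\sM:\sM'\|$ is obtained by putting differences inside each norm. The last term is absent from the norm of \cite{BH}, so including it strengthens the theorem.

A {\it preparation map} is a linear map $R:W\to W$ with the following properties.
\begin{itemize}
\item[--] It preserves $V$, and fixes the monomials, $\circ$ and the planted symbols that lie in $W$.
\item[--] It satisfies $RD=DR$ on $V$, and $(R\otimes\id)\Delta=\Delta R$.
\item[--] Each $R\tau-\tau$ is a combination of trees with fewer $\circ$ and larger $r_{0,2}$-degree than $\tau$.
\end{itemize}
Extend $R$ by the identity to all monomials and planted symbols. Given $\xi,\dot\xi\in C^\infty_\star$, define recursively $\sPi=\widehat\sPi R$, where $\widehat\sPi$ is multiplicative and
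\[
\widehat\sPi X^k=(\cdot)^k,\qquad\widehat\sPi\circ=\xi,\qquad\widehat\sPi\odot_k=\partial^k\dot\xi,\qquad\widehat\sPi\,\cI_k\sigma=\partial^k\cK\,\sPi\sigma.
\]
Define also recursively a character $\sF_x=\sF_x^{\eps,p}$ and the map $\sPi_x=\sPi_x^{\eps,p}=\sPi\,\Gamma_{\sF_x}$ by
\begin{equation}\label{eq:F}
\begin{gathered}
\sF_x(X_i)=-x_i,\qquad\sF_x(\mu)=-\big(T_x^{r_{\eps,p}(\mu)}u_x(\mu)\big)(0)\qquad(\mu\in\bP^+),\\
\text{where}\qquad u_x(\cI_k\sigma)=\partial^k\cK\,\sPi_x\sigma,\qquad u_x(\odot_k)=\partial^k\dot\xi.
\end{gathered}
\end{equation}
The {\it renormalized model} is $(\sPi,\sg)$ with $\sg_x=\sF_x^{-1}$. Each $(\sPi_x\tau)(y)$ is a $C^\infty_\star$ function of $(x,y)$. The preparation map enters our estimates only through the next lemma.

\begin{lem}\label{lem:smooth}
Let $\eps$ be stable.
\begin{enumerate}
\item[(a)] One has $\sPi_xX^k=(\cdot-x)^k$, and $\sPi_x\mu=\big(1-T_x^{r_{\eps,p}(\mu)}\big)u_x(\mu)$ for $\mu\in\bP$.
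\item[(b)] If $\tau\in\bT$ and $r_{\eps,2}(\tau)>0$, then $(\sPi_x^{\eps,2}\tau)(x)=0$.
\item[(c)] For $\tau\in\bB$, the function $\sPi_x\tau$ does not depend on $(\eps,p,\dot\xi)$. Replacing $\xi$ by $\xi(\cdot+z)$ turns it into $(\sPi_{x+z}\tau)(\cdot+z)$.
\item[(d)] For $\tau\in\bB$, the derivative of $\sPi_x\tau$ with respect to $\xi$ in the direction $\dot\xi$ is $\sPi_x^{\eps,\infty}D\tau$.
\end{enumerate}
\end{lem}

\subsection{The spectral gap}
A probability measure $\bbP$ on $\Omega$ has a {\it spectral gap} if, for some constant $C$,
\[
\operatorname{Var}(Y)\le C\,\bbE\|dY\|_{H^*}^2
\]
for every $Y\in L^2(\bbP)$ that is differentiable in the directions of $H$. We write $\|\cdot\|_q$ for the norm of $L^q(\bbP)$.

\begin{lem}\label{lem:poincare}
Let $2<q<\infty$, and let $Y$ be differentiable in the directions of $H$ with $\|dY\|_{H^*}\in L^q(\bbP)$. Then $Y\in L^q(\bbP)$ and $\|Y-\bbE Y\|_q\lesssim\big\|\|dY\|_{H^*}\big\|_q$.
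\end{lem}

\subsection{Statement}
A {\it scheme} is a pair $(\varrho,R)$ made of a function $\varrho\in C_c^\infty$ and a preparation map. It associates to $(\omega,h)\in\Omega\times H$ the renormalized model of $(\xi,\dot\xi)=(\varrho*\omega,\varrho*h)$. It also defines the numbers
\[
E(\tau)=\bbE\big[(\cQ_1\sPi_0\tau)(0)\big],\qquad\tau\in\bB_-=\{\tau\in\bB:r_{0,\infty}(\tau)\le0\}.
\]
We call $(\varrho_n)$ an {\it approximation of the identity} if the $\hat\varrho_n$ are uniformly bounded and tend to $1$ locally uniformly. This holds when the measures $\varrho_n(x)dx$ converge weakly to the Dirac mass, because such a sequence is tight and bounded in variation \cite[Theorem 8.6.2]{Bog}.

\begin{thm}\label{thm:main}
Let $\bbP$ be translation invariant and have a spectral gap. Assume that
\begin{equation}\label{eq:assumption}
r_{0,\infty}(\tau)>-|\s|/2\qquad\text{for all }\tau\in\bB\setminus\{\circ\}.
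\end{equation}
Let $(\varrho_n,R_n)$ be schemes, with models $\sM^n$, such that $(\varrho_n)$ is an approximation of the identity and $E^n(\tau)$ converges for each $\tau\in\bB_-$. There is a constant $c_0$, depending only on $\s$ and on the sector, such that the following holds for $c>c_0$, $p\in[2,\infty]$, $\eps\in(0,\eps_0)\setminus\mathsf J_p$ and $1\le q<\infty$.
\begin{enumerate}
\item[(i)] One has $\sup_n\bbE\big[\sup_{\|h\|_H\le1}\|\sM^n\|^q\big]<\infty$.
\item[(ii)] There is a random model $\sM$ such that $\bbE\big[\sup_{\|h\|_H\le1}\|\sM^n:\sM\|^q\big]\to0$.
\item[(iii)] The limit $\sM$ depends on the schemes only through the numbers $\lim_nE^n(\tau)$, $\tau\in\bB_-$.
\end{enumerate}
\end{thm}

This is the theorem of \cite[Section 3.6]{BH}, without a few assumptions that we do not use, such as the centering of $\bbP$. Rescaling the norm of $H$ replaces the unit ball by any ball.

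\section{The mechanics of the proof}\label{sec:mechanics}

\subsection{Structure of the proof}\

{\it \S1. Two schemes at once.} Take two schemes $(\varrho,R)$ and $(\varrho',R')$, with models $\sM$ and $\sM'$. Let $C_0,\delta>0$ be such that, for all $\eta\in\bbR^d$ and $\tau\in\bB_-$,
\begin{equation}\label{eq:data}
\begin{aligned}
|\hat\varrho(\eta)|+|\hat\varrho'(\eta)|&\le C_0,&\qquad|\hat\varrho(\eta)-\hat\varrho'(\eta)|&\le\delta(1+\|\eta\|)^\theta,\\
|E(\tau)|+|E'(\tau)|&\le C_0,&|E(\tau)-E'(\tau)|&\le\delta.
\end{aligned}
\end{equation}
We will prove that
\begin{equation}\label{eq:goal}
\Big\|\sup_{\|h\|_H\le1}\|\sM\|\Big\|_q\lesssim1,\qquad\Big\|\sup_{\|h\|_H\le1}\|\sM:\sM'\|\Big\|_q\lesssim\delta.
\end{equation}
Implicit constants may depend on $C_0$, on the fixed setting and on exponents. They never depend on the schemes, on $\delta$ or on the scale $j$.

Let $\bbA$ be the algebra $\bbR^2$ with the componentwise product and the norm
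\[
|(a,a')|=|a|+|a'|+|a-a'|/\delta.
\]
This norm is submultiplicative. From now on, each object attached to a scheme stands for the $\bbA$-valued pair attached to our two schemes. Lemma \ref{lem:smooth} remains true for pairs, since $R$ does not appear in it. Both parts of \eqref{eq:goal} then follow from one bound on the terms of \eqref{eq:norm}, computed in the norm of $\bbA$.

\medskip

{\it \S2. Orders of magnitude.} A {\it field} is a sequence $U_j(x,y)$, $j\ge0$, of functions that also depend on $(\omega,h)$. It may be constant in any of its arguments. We write $U\in\cO_p(r)$ if
\[
|U_j(x,y)|\le\langle x-y\rangle_j^N\,G_j(x)
\]
for some $N$ and some functions $G_j\ge0$ with the following property. For all $\kappa>0$ and $q<\infty$, there is a random variable $Z$ with $\|Z\|_q\lesssim1$ such that
\[
\|G_j\|_{L^p(w_N)}\le Z\,2^{-j(r+|\s|/p-\kappa)}\qquad\text{for all $j\ge0$ and $\|h\|_H\le1$.}
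\]
For $p=\infty$ the norm is a true supremum. The class $\cO_p^*(r)$ is defined in the same way, with $G_j(y)$ in place of $G_j(x)$. The exponent $N$ will increase finitely many times, by amounts that depend only on $\s$, $\bB$ and $\bP^+$.

These classes are vector spaces and are stable under the shift $j\mapsto j+1$. Multiplication by $2^{-ja}$ adds $a$ to $r$. If $U\in\cO_p(r)$, then $U_j(y,y)\in\cO_p^*(r)$. Operators act on fields in the variable $y$.

\begin{lem}\label{lem:calculus}
Let $(A_j)$ be averaging.
\begin{enumerate}
\item[(a)] One has $(y-x)^k\in\cO_\infty(|k|)$, $\cO_\infty^*(r)=\cO_\infty(r)$ and $\cO_\infty(r)\,\cO_p(r')\subset\cO_p(r+r')$.
\item[(b)] Let $G_j(x)\in\cO_p(r)$. Then $\cO_p(r)$ contains $\sum_{i>j}2^{(i-j)a}|G_i|$ if $a<r+|\s|/p$, and it contains $\sum_{i\le j}2^{(i-j)a}|G_i|$ if $a\ge r+|\s|/p$.
\item[(c)] If $U\in\cO_p(r)+\cO_{p'}^*(r)$ with $p'\le p$, then $A_jU_j\in\cO_p(r)$.
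\item[(d)] If $b_j(y)$ does not depend on $h$, and $\sup_y\|b_j(y)\|_q\lesssim2^{-j(r-\kappa)}$ for all $\kappa>0$ and $q<\infty$, then $A_jb_j\in\cO_\infty(r)$.
\item[(e)] If $f_x\in C^\infty_\star$ and $(S_jf_x)(y)\in\cO_p(r)$, then $\sup_{2^{-j-1}<t^{1/\ell}\le2^{-j}}|(\cQ_tf_x)(x)|\in\cO_p(r)$.
\end{enumerate}
\end{lem}

{\it \S3. The induction.} Fix a stable $\eps$ and drop it from the notations. For a symbol $\tau$ with at most one $\odot$, put
\[
\cO_p(\tau)=\cO_{i_p(\tau)}\big(r_\infty(\tau)\big),
\]
and define $\cO_p^*(\tau)$ likewise. The power of $2^{-j}$ in these classes is $r_p(\tau)-\kappa$. If $\tau$ contains no $\odot$, they all equal $\cO_\infty(r_\infty(\tau))$.

\begin{prop}\label{prop:induction}
For every $\tau\in\bT$,
\begin{equation}\label{eq:H}
(S_j\sPi^p_x\tau)(y)\in\cO_p(\tau)\qquad\text{for all }p\in[2,\infty].
\end{equation}
\end{prop}

We argue by induction along $\prec$. Let $\mathbf C\subset\bT$ be a set on which \eqref{eq:H} holds and which contains, with each tree, all the smaller ones. Call a planted symbol {\it known} if it is $\odot_k$, or $\cI_k\sigma$ with $\sigma\in\mathbf C$. Step 1 extends \eqref{eq:H} to known symbols, Step 2 controls changes of base point, and Step 3 adds a new tree.

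\subsection{Step 1: Planted symbols}
The following consequence of Taylor's formula is proved in Section \ref{sec:planted}.

\begin{lem}\label{lem:planted}
Every known symbol $\mu$ satisfies \eqref{eq:H}. If also $\mu\in\bP^+$, then
\[
\Big\|\sup_{\|h\|_H\le1}\|\sF^p_x(\mu)\|_{L_x^{i_p(\mu)}(w_N)}\Big\|_q\lesssim1\qquad\text{for all }q<\infty.
\]
\end{lem}

\subsection{Step 2: Changing the base point and the exponent}
For $p,p'\in[2,\infty]$, consider the character
\begin{equation}\label{eq:gamma}
\gamma=\gamma^{p',p}_{yx}=(\sF^{p'}_y)^{-1}\star\sF^p_x,\qquad\text{which satisfies}\qquad\sPi^p_x=\sPi^{p'}_y\,\Gamma_\gamma.
\end{equation}
It does not depend on $j$. We view it as a field, so the next lemma gives one bound on it at each scale.

\begin{lem}\label{lem:threepoint}
Let $\nu\in W^+$ be a product of $X_i$'s and known symbols, with at most one $\odot$. Then
\[
\gamma^{p',p}_{yx}(\nu)\in\cO_p(\nu)+\cO^*_{p'}(\nu).
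\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:calculus}(a), the claim passes to products, since all factors but one belong to classes $\cO_\infty$. It holds for $\gamma(X_i)=y_i-x_i$. For a known $\mu\in\bP^+$, write \eqref{eq:coproduct} as
\[
\Delta\mu=\sum\mu'\otimes\mu''+\sum_l\frac{X^l}{l!}\otimes\mu_l.
\]
The $\mu'$ are known planted symbols. If $\mu=\odot_k$, then $\mu''=\mathbf1$. If $\mu=\cI_k\sigma$, then $\mu''$ is a product of symbols $X_i$, $\odot_m$ and $\cI_m\sigma'$ with $\sigma'\prec\sigma$. By induction on $\sigma$, we may therefore assume the claim for all the $\mu''$. Now \eqref{eq:gamma} reads
\[
\sPi^p_x\mu=\sum\gamma(\mu'')\,\sPi^{p'}_y\mu'+\sum_l\gamma(\mu_l)\frac{(\cdot-y)^l}{l!}.
\]
Apply $S_j$, which fixes the polynomial, and evaluate at $y$. This gives the three-point identity
\begin{equation}\label{eq:threepoint}
\gamma(\mu)=(S_j\sPi^p_x\mu)(y)-\sum\gamma(\mu'')\,(S_j\sPi^{p'}_y\mu')(y).
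\end{equation}
By Lemma \ref{lem:planted}, the first term is in $\cO_p(\mu)$ and $(S_j\sPi^{p'}_y\mu')(y)\in\cO^*_{p'}(\mu')$. The degrees of $\mu'$ and $\mu''$ add up to that of $\mu$, and at most one of them contains $\odot$. Lemma \ref{lem:calculus}(a) concludes the proof.
\end{proof}

\subsection{Step 3: Adding a tree}
Let $\tau\in\bT$, and assume \eqref{eq:H} on $\mathbf C=\{\sigma\in\bT:\sigma\prec\tau\}$. If $\tau$ is a monomial, \eqref{eq:H} is Lemma \ref{lem:calculus}(a). If $\tau=\odot$, it is Lemma \ref{lem:planted}. For any other tree, put
\[
b_j(y)=(S_j\sPi^2_y\tau)(y),\qquad e^p_j(x,y)=(S_j\sPi^p_x\tau)(y)-b_j(y).
\]
By \eqref{eq:gamma} and \eqref{eq:triangular}, then Lemma \ref{lem:threepoint} and the induction hypothesis,
\[
e^p_j(x,y)=\sum\gamma^{2,p}_{yx}(\tau'')\,(S_j\sPi^2_y\tau')(y)\ \in\ \cO_p(\tau)+\cO_2^*(\tau).
\]
Since $S_j=S_jS_{j+1}$, Lemma \ref{lem:calculus}(c) gives
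\begin{equation}\label{eq:master}
(S_j\sPi^p_x\tau)(y)-(S_jb_{j+1})(y)=(S_je^p_{j+1})(x,y)\in\cO_p(\tau).
\end{equation}
So it suffices to prove that $S_jb_{j+1}\in\cO_p(\tau)$. Taking $p=2$ and $y=x$ in \eqref{eq:master}, we also get
\begin{equation}\label{eq:increment}
d_j(x):=b_j(x)-(S_jb_{j+1})(x)\in\cO_2(\tau).
\end{equation}

\medskip

{\it First case: $r_2(\tau)>0$.} For $i>j$ we have $S_jb_i=S_jd_i+S_jb_{i+1}$. Fix $(\omega,h)$ and the two schemes. As $i\to\infty$, $b_i(y)$ tends to $(\sPi^2_y\tau)(y)$, with a polynomial bound in $y$ that is uniform in $i$. This limit is $0$ by Lemma \ref{lem:smooth}(b), so $S_jb_i\to0$ pointwise. Hence
\[
|S_jb_{j+1}|\le|\phi_j|*\sum_{i>j}|d_i|.
\]
As a function of $y$, the sum is in $\cO_2^*(\tau)$, by Lemma \ref{lem:calculus}(b) with $a=0$. Its average is in $\cO_p(\tau)$, by Lemma \ref{lem:calculus}(c).

\medskip

{\it Second case: $r_2(\tau)\le0$.} By \eqref{eq:assumption} and stability, every tree of $\dot\bB\setminus\{\odot\}$ falls under the first case. So $\tau\in\bB_-$ and $r:=r_\infty(\tau)\le0$. The random variable $b_j(0)$ is a continuous polynomial on $\Omega$. By Lemma \ref{lem:smooth}(d), its derivative in the direction $h$ is $(S_j\sPi^\infty_0D\tau)(0)$. The trees in $D\tau$ belong to $\mathbf C$, and their $r_\infty$-degree is $r$. By \eqref{eq:H} with $p=\infty$, this derivative is bounded by $Z2^{-j(r-\kappa)}$ for all $\|h\|_H\le1$.

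Apply Lemma \ref{lem:poincare} to the two components of $b_j(0)$ and to their difference divided by $\delta$. By Lemma \ref{lem:smooth}(c), the law of $b_j(y)$ does not depend on $y$. With $m_j=\bbE\,b_j(0)$, we obtain
\[
\sup_y\|b_j(y)-m_j\|_q\lesssim2^{-j(r-\kappa)}.
\]
Taking expectations in \eqref{eq:increment} gives $|m_j-m_{j+1}|=|\bbE\,d_j(0)|\lesssim2^{-j(r-\kappa)}$. Since $r-\kappa<0$, summing from $0$ gives the same bound for $|m_j-m_0|$. By Lemma \ref{lem:calculus}(d),
\[
S_jb_{j+1}-m_0\in\cO_\infty(r).
\]
It remains to bound the constant $m_0$. By \eqref{eq:master}, the field $S_j(\sPi_x\tau-m_0)(y)$ is in $\cO_\infty(r)$. Use Lemma \ref{lem:calculus}(e) with $t=1$ and $x=0$, and take expectations. This gives
\[
\big|E(\tau)-e^{-\psi(0)}m_0\big|\lesssim1.
\]
By \eqref{eq:data}, $|E(\tau)|\le C_0+1$ in $\bbA$, so $|m_0|\lesssim1$. As $r\le0$, this constant is in $\cO_\infty(r)$. Proposition \ref{prop:induction} is proved.\qed

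\subsection{From the induction to convergence}
All planted symbols are now known. Fix $p$ and $\eps\in(0,\eps_0)\setminus\mathsf J_p$. As $\eps$ is stable and not in $\mathsf J_p$, there is $\eps'\in(0,\eps)$ such that $r_{\eps',p}$ and $r_{\eps,p}$ are positive on the same planted symbols. The values $\eps$ and $\eps'$ then define the same model. We use the preceding results for $\eps'$, with $\kappa=\eps-\eps'$. For every symbol that contains a noise,
\[
r_{\eps',p}-\kappa\ge r_{\eps,p},
\]
so the loss $\kappa$ disappears. The remaining symbols give bounded deterministic contributions to the first three terms of \eqref{eq:norm}, since
\[
|(\cQ_t(\cdot-x)^k)(x)|\lesssim t^{|k|/\ell},\qquad\sg_{(x+y)x}(X_i)=y_i,\qquad\sg_x(X_i)=x_i.
\]
We now bound the four terms of \eqref{eq:norm} in turn, for $c$ larger than a fixed multiple of $N$.

\begin{itemize}
\item[--] The first term is bounded by Proposition \ref{prop:induction} and Lemma \ref{lem:calculus}(e).

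\item[--] We have $\sg_{(x+y)x}=\gamma^{p,p}_{(x+y)x}$. Lemma \ref{lem:threepoint} and \eqref{eq:peetre} give, for all $j$ and $y$,
\[
\|\sg_{(x+y)x}(\mu)\|_{L_x^{i_p(\mu)}(w_N)}\le Z\,\langle y\rangle_j^N\,w_N(y)^{-1}\,2^{-jr_{\eps,p}(\mu)}.
\]
Choose $j$ with $2^{-j-1}<\min(\|y\|,1)\le2^{-j}$. As $r_{\eps,p}(\mu)>0$, this bounds the second term.

\item[--] The character $\sg_x$ is $\sF_x$ composed with the antipode. So $\sg_x(\mu)$ is a combination of products of values of $\sF_x$ on generators, with as many $\odot$ in each product as in $\mu$. Lemma \ref{lem:planted} bounds the third term. This argument works for every stable parameter.

\item[--] The map $\sPi$ does not depend on $(\eps,p)$. Choose a stable $\eps''<0$ and write $\sPi\tau=\sPi_x\Gamma_{\sg_x}\tau$ with the parameters $(\eps'',\infty)$. Use the previous point, Proposition \ref{prop:induction} and Lemma \ref{lem:calculus}(e), with $\kappa=|\eps''|/2$. They give $\|\cQ_t\sPi\tau\|_{L^\infty(w_c)}\le Z\,t^{(\alpha+\kappa)/\ell}$. This bounds the fourth term. The gain $\kappa$ also shows that $\cQ_t\sPi\tau\to\sPi\tau$ in norm as $t\to0$, so $\sPi\tau\in\cC^\alpha(w_c)$.
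\end{itemize}
This proves \eqref{eq:goal}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The schemes of indices $n$ and $m$ satisfy \eqref{eq:data} with a fixed $C_0$, and with $\delta\to0$ as $n,m\to\infty$. So \eqref{eq:goal} gives (i), and shows that $(\sM^n)$ is Cauchy in the sense of (ii).

Choose a subsequence whose successive distances, maximized over $\|h\|_H\le1$, are almost surely summable. Along it, $\sPi^n\tau$ converges in $\cC^\alpha(w_c)$ and $\sg^n_x$ converges for almost every $x$. Call the limit $\sM$. The quantities inside the norms of \eqref{eq:norm} are polynomials in the values of $\cQ_t\sPi^n$ and $\sg^n$, so they converge almost everywhere to those of $\sM$. Fatou's lemma, first in $x$ and then in $\omega$, gives (ii).

For (iii), take two sequences of schemes with the same limits $\lim_nE^n(\tau)$. Their $n$-th terms satisfy \eqref{eq:data} with $\delta\to0$, so by \eqref{eq:goal} the two limit models coincide.
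\end{proof}

\section{Proofs of the auxiliary lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:kernels}}
A sequence of multipliers is averaging if, after the substitution $\eta\mapsto2^{j\s}\eta$, it is bounded in $C^\infty$ and supported in a fixed compact set. This settles the first two sequences in (a). The polynomials $\psi_j=2^{-j\ell}\psi(2^{j\s}\cdot)$ and $B_j=2^{-j\ell_1}B(i2^{j\s}\cdot)$ have bounded coefficients, and $\psi_j\gtrsim\|\eta\|^\ell$. For large $j$, the rescaled multiplier of $\cK$ on the annulus $1/2\le\|\eta\|\le2$ is
\[
2^{j(\ell_1-\ell)}B_j\,\big(1-e^{-2^{j\ell}\psi_j}\big)/\psi_j.
\]
It is $O(2^{-j\beta_0})$ with all its derivatives, which settles the third sequence.

For (b), take $A_{t,j}=\cQ_tS_j$ and $A_{t,i}=\cQ_t\Lambda_i$ for $i>j$. Rescaled at level $i$, the multiplier of $\cQ_t$ is $e^{-t2^{i\ell}\psi_i}$, with $t2^{i\ell}\simeq2^{(i-j)\ell}$. Its derivatives are bounded for $i=j$, and are $O(2^{-M(i-j)})$ on the annulus for $i>j$.\qed

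\subsection{Proof of Lemma \ref{lem:smooth}}
The formula for monomials is the binomial theorem. For $\mu\in\bP$, formula \eqref{eq:coproduct} and the fact that $\cK$ annihilates polynomials give
\[
\sPi_x\mu=u_x(\mu)+\sum_l\frac{(\cdot)^l}{l!}\,\sF_x(\mu_l).
\]
By \eqref{eq:F}, the sum is the Taylor expansion at $0$ of the polynomial $-T_x^{r_{\eps,p}(\mu)}u_x(\mu)$. This proves (a). Since $R$ commutes with $\Delta$, we have
\begin{equation}\label{eq:factor}
\sPi_x=\widehat\sPi_xR,\qquad\text{where}\quad\widehat\sPi_x=\widehat\sPi\,\Gamma_{\sF_x}.
\end{equation}
The map $\widehat\sPi_x$ is multiplicative, and it agrees with $\sPi_x$ on the $X_i$, on $\circ$ and on $\bP$.

(b) By stability, every tree in $R\tau$ has positive $r_{\eps,2}$-degree. One of its factors is then an $X_i$ or a planted symbol of positive degree. By (a), the image of that factor under $\widehat\sPi_x$ vanishes at $x$.

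(c) Together, (a) and \eqref{eq:factor} compute $\sPi_x\tau$ recursively. This recursion commutes with translations. For $\tau\in\bB$ it does not involve $p$ or $\dot\xi$, and by stability its Taylor polynomials do not depend on $\eps$.

(d) Take $p=\infty$ and argue by induction along $\prec$. The claim holds for $X_i$. It holds for $\circ$, because $r_{\eps,\infty}(\odot)<0$. By (a), it passes from $\sigma$ to $\cI_k\sigma$, because $D$ preserves $r_{\eps,\infty}$ and so the order of the Taylor polynomial. The Leibniz rule then shows that $\widehat\sPi_x\sigma$ has derivative $\widehat\sPi_xD\sigma$ for every tree $\sigma$ in $R\tau$. Hence $\sPi_x\tau$ has derivative $\widehat\sPi_xDR\tau=\widehat\sPi_xRD\tau=\sPi_xD\tau$.\qed

\subsection{Proof of Lemma \ref{lem:poincare}}
Let $m$ be a median of $Y$, and put $U=L\tanh\big((Y-m)_+/L\big)$ for $L>0$. The bounded function $U^{q/2}$ is differentiable, and it vanishes with probability at least $1/2$. By the Cauchy--Schwarz inequality, its second moment is at most twice its variance. The spectral gap and H\"older's inequality give
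\[
\|U\|_q^q\le\frac{Cq^2}2\,\bbE\big[U^{q-2}\|dY\|_{H^*}^2\big]\le\frac{Cq^2}2\,\|U\|_q^{q-2}\,\big\|\|dY\|_{H^*}\big\|_q^2.
\]
Letting $L\to\infty$ bounds $\|(Y-m)_+\|_q$. The same argument applies to $-Y$, and $\|Y-\bbE Y\|_q\le2\|Y-m\|_q$.\qed

\subsection{Proof of Lemma \ref{lem:calculus}}
Point (a) follows from \eqref{eq:peetre} and from H\"older's inequality for $\bbP$. Point (b) follows from the triangle inequality in $L^p(w_N)$ and a geometric series; for the first sum, take $\kappa<r+|\s|/p-a$.

(c) For $U\in\cO_p(r)$, use $\langle x-z\rangle_j\le\langle x-y\rangle_j\langle y-z\rangle_j$ and integrate in $z$. Now suppose that $|U_j(x,z)|\le\langle x-z\rangle_j^NG_j(z)$, and put $M=2N+|\s|+1$. Since $\langle y-z\rangle_j^{-M}\le\langle x-y\rangle_j^M\langle x-z\rangle_j^{-M}$, we have
\[
|(A_jU_j)(x,y)|\lesssim\langle x-y\rangle_j^M\,\widetilde G_j(x),\qquad\widetilde G_j(x)=2^{j|\s|}\int\langle x-z\rangle_j^{N-M}G_j(z)\,dz.
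\]
By \eqref{eq:peetre}, $w_N\widetilde G_j\le\big(2^{j|\s|}\langle\cdot\rangle_j^{-|\s|-1}\big)*(w_NG_j)$. Young's inequality gives
\begin{equation}\label{eq:young}
\|\widetilde G_j\|_{L^p(w_N)}\lesssim2^{j|\s|(1/p'-1/p)}\|G_j\|_{L^{p'}(w_N)},
\end{equation}
which is the claim.

(d) Take $G_j=|b_j|$, $N=|\s|+1$ and $q\ge\max(1,|\s|/\kappa)$. By Fubini's theorem, the random variable
\[
Z=\sum_j2^{j(r-2\kappa)}\|b_j\|_{L^q(w_N)}
\]
satisfies $\|Z\|_q\lesssim1$. Then \eqref{eq:young}, with $p'=q$ and $p=\infty$, gives $\|\widetilde G_j\|_{L^\infty(w_N)}\lesssim Z2^{-j(r-3\kappa)}$.

(e) If $|(S_if_x)(y)|\le\langle x-y\rangle_i^NG_i(x)$, Lemma \ref{lem:kernels}(b) gives $|(\cQ_tf_x)(x)|\lesssim\sum_{i\ge j}2^{-M(i-j)}G_{i+1}(x)$ for every large $M$. Apply (b) with $a=-M$.\qed

\subsection{Proof of Lemma \ref{lem:planted}}\label{sec:planted}
Write $u_x=u_x(\mu)$ and $\rho=r_p(\mu)$. We first show that $(\Lambda_iu_x)(y)\in\cO_p(\mu)$, where $i$ is now the scale index.

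If $\mu=\cI_k\sigma$, then $\Lambda_iu_x=(\partial^k\cK\Lambda_i)S_{i+1}\sPi^p_x\sigma$. The claim follows from \eqref{eq:H} for $\sigma$ and Lemmas \ref{lem:kernels}(a) and \ref{lem:calculus}(c).

If $\mu=\odot_k$, then $\Lambda_iu_x=(\partial^kS_{i+1})\Lambda_i\dot\xi$, with $\dot\xi=(\varrho*h,\varrho'*h)$. Plancherel's theorem, \eqref{eq:data} and $\eps\ge-\theta$ give
\[
\|\Lambda_i\dot\xi\|_{L^2}\lesssim2^{i(s_0+\theta)}\le2^{-i(r_0-\eps+|\s|/2)}.
\]
So $(\Lambda_i\dot\xi)(y)\in\cO_2^*(\odot)$, and the same two lemmas apply.

Since $\partial^l\Lambda_i=(\partial^lS_{i+1})\Lambda_i$, these lemmas also provide $G_i(x)\in\cO_p(\mu)$ such that
\begin{equation}\label{eq:blocks}
|(\partial^l\Lambda_iu_x)(y)|\le2^{i|l|}\langle x-y\rangle_i^N\,G_i(x)
\end{equation}
for the finitely many $l$ used below. As $S_j$ fixes polynomials, Lemma \ref{lem:smooth}(a) gives
\[
S_j\sPi^p_x\mu=\sum_{i\le j}(1-T^\rho_x)\Lambda_iu_x-\sum_{i>j}T^\rho_x\Lambda_iu_x.
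\]
Apply the ordinary Taylor formula at an integer order $n\ge\max(\rho,1)$. It gives
\[
|(1-T_x^\rho)f(y)|\lesssim\sum_{l\in\mathcal L}|(y-x)^l|\sup_{z\in[x,y]}|\partial^lf(z)|,\qquad\mathcal L=\{l:|l|\ge\rho,\ l_1+\dots+l_d\le n\}.
\]
Using \eqref{eq:blocks} and \eqref{eq:peetre}, with a larger $N$, we get
\[
|(S_j\sPi^p_x\mu)(y)|\lesssim\langle x-y\rangle_j^N\Big(\sum_{l\in\mathcal L}\sum_{i\le j}2^{(i-j)|l|}G_i(x)+\sum_{|l|<\rho}\sum_{i>j}2^{(i-j)|l|}G_i(x)\Big).
\]
Both sums are in $\cO_p(\mu)$ by Lemma \ref{lem:calculus}(b), which proves \eqref{eq:H} for $\mu$. Finally, \eqref{eq:F} and \eqref{eq:blocks} give
\[
|\sF^p_x(\mu)|\le\sum_{|l|<\rho}|x^l|\sum_{i\ge0}2^{i|l|}G_i(x).
\]
For small $\kappa$, the series in $i$ converges geometrically in $L^{i_p(\mu)}(w_N)$. The factor $|x^l|$ is absorbed by increasing $N$.\qed

\end{document}
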